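\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Polynomial Schr\"odinger equations and\\ gluon scattering amplitudes at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the strong-coupling remainder function of $2N$-gluon amplitudes in $\mathcal N=4$ super Yang--Mills theory, for $AdS_3$ kinematics with arbitrary $N$ and arbitrary moduli. By a quasiconformal change of the world-sheet coordinate, we show that the massive T-functions are exactly the Stokes data of a Schr\"odinger equation. Its potential is a polynomial whose coefficients are holomorphic in the unit disc of the spectral parameter, and the area is given by a residue of this potential. Near the regular polygon the potential is fixed by a reality condition. This yields the expansion of the remainder function to all orders, together with a proof of its convergence. For every $N$ we evaluate the full quadratic term in closed form and relate it to the mass parameters, for any number of independent masses. For ten gluons we extend the free energy by three orders and make a further comparison with the two-loop amplitude.
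\end{abstract}

\section{Introduction}

At strong coupling, planar gluon amplitudes of $\mathcal N=4$ super Yang--Mills theory are computed by minimal surfaces in AdS which end on null polygons \cite{AM1}. The part of the area not captured by the BDS formula \cite{BDS} is the remainder function. For a $2N$-gon in $\mathbb R^{1,1}$ it depends on $2(N-3)$ cross-ratios. It is determined by a system of thermodynamic Bethe ansatz (TBA) equations with $N-3$ complex masses \cite{AM2,AMSV,HISS0}.

Hatsuda, Ito, Sakai and Satoh \cite{HISS} expanded this function around the regular polygon, where the overall mass scale $l$ vanishes. They used bulk and boundary conformal perturbation theory, and found all orders for the octagon and the first correction, of order $l^{8/5}$, for the decagon. The first correction for general $N$, of order $l^{8/N}$, was derived in \cite{HIS} up to one function of the masses, which was evaluated when there is a single mass scale. Bajnok et al.\ \cite{BBIST} determined this function exactly for the decagon, and showed that the form assumed in \cite{HISS} is a close approximation. The order $l^{8/N}$ probes only two of the $2(N-3)$ kinematic directions, and higher orders require multi-point correlators with both bulk and boundary insertions. Related work includes the $AdS_4$ expansion of \cite{HIS4} and the differential equations of \cite{FGM}.

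Another approach is the ODE/IM correspondence \cite{DT}. Schr\"odinger equations with polynomial potentials describe the massless limit of these TBA systems \cite{Gaiotto,IMS}, whereas the massive systems require the solution of a sinh-Gordon equation \cite{LZ,FR}. Very recently Tateo \cite{Tateo} showed that this solution can be bypassed for the scaling Lee--Yang model, which is the family $p(z)=z^3-\mathrm{const}$ of decagons. Order by order in the coupling, he reduced the linear problem to a cubic oscillator, fixed its coefficients by a reflection relation, and read off the energy from them. This is the work closest to ours.

Our starting point is that such a reduction holds exactly, for every polynomial $p(z)$. One of the two equations of the linear problem is a Beltrami equation, which is uniformly elliptic when the spectral parameter lies inside the unit disc. For compact surfaces, the projective structures that arise in this way were described by Silva and Gothen \cite{SG}. Here we control the solution at the irregular singularity and find that the other equation acquires a polynomial potential.

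We obtain from this three results for all $N\ge4$. The first is the exact representation \eqref{main1} of the T-functions, with the formula \eqref{main2} for the remainder function, which has the same form for odd and even $N$. The second is the recursion \eqref{rec}, which generates a convergent expansion in all the moduli. The third is the complete quadratic term \eqref{main3}, together with its dependence on the masses. Residue formulas for areas and implicit function arguments in loop algebras have been used in a similar spirit for minimal surfaces in $S^3$ \cite{HHT}.

Section~2 collects the known facts that we use. Section~3 derives the Schr\"odinger equation, and section~4 the formula for the remainder function. The all-order expansion is constructed in section~5, and its quadratic term is evaluated in section~6. Section~7 treats eight, ten and twelve gluons and includes a comparison with two loops. We conclude in section~8. Two appendices contain the cutoff computation and some finite sums.

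\section{Review of minimal surfaces in $AdS_3$}

\subsection{Problem}

The cusps of the polygon are $(x_j^+,x_j^-)$ and $(x_{j+1}^+,x_j^-)$, with $j$ defined modulo $N$. (Our $N$ is $\tilde n$ of \cite{HISS}.) The surface is described by \cite{AM2}
\begin{equation}\label{sinh}
\del\db\alpha=e^{2\alpha}-|p|^2e^{-2\alpha},\qquad
p(z)=z^{N-2}+\sum_{k=2}^{N-2}u_kz^{N-2-k},
\end{equation}
and its area is $A=4\int e^{2\alpha}d^2z$. The regular polygon is at $u=0$. For large $z$ we integrate the expansion of $\sqrt p$ term by term,
\begin{equation}\label{w}
w=\int\!\sqrt p\,dz=w_0(z)+\kappa\log z .
\end{equation}
Here $w_0=\frac2Nz^{N/2}+\cdots$ has no constant term, and $\kappa=0$ for odd $N$.

We use the following known properties \cite{WA,HTTW,Tam}. Equation \eqref{sinh} has a unique smooth solution for which $\hat\alpha=\alpha-\frac12\log|p|$ vanishes at infinity. It satisfies $\hat\alpha>0$. Moreover $\hat\alpha$ and its derivatives decay exponentially in $|w|$, uniformly for bounded $u$.

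\subsection{Small solutions and T-functions}

Let $\zeta=e^\theta$ be the spectral parameter and $t=\zeta^2$. Eliminating the second component from the linear problem of \cite{AM2} and setting $y=e^{-\alpha/2}\psi_1$, one has
\begin{equation}\label{lin}
\del^2y=\Big(\frac pt+\tau\Big)y,\qquad
\db y=t\Big(\nu\,\del y-\frac12(\del\nu)\,y\Big),
\end{equation}
where $\tau=(\del\alpha)^2-\del^2\alpha$ and $\nu=\bar p\,e^{-2\alpha}$. Note that $|\nu|=e^{-2\hat\alpha}<1$.

The small solution $s_j$ is specified by its decay along $\arg z=2(\pi j+\im\theta)/N$ \cite{AM2,AMSV}. We normalize it by
\begin{equation}\label{sj}
s_j\sim i^j\zeta^{1/2}z^{-\frac{N-2}4}e^{-(-1)^jS_j},\qquad
S_j=\frac w\zeta+\zeta\bar w-\Big(\frac\kappa\zeta-\bar\kappa\zeta\Big)\frac{2\theta+2\pi ij}N .
\end{equation}
The last term spreads the formal monodromy evenly over the sectors, so that $s_{j+N}=-s_j$ and $s_j(\theta+i\pi)=s_{j+1}(\theta)$ for all $N$. The Wronskians
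\begin{equation}
T_{ij}(\theta)=\langle s_i,s_j\rangle,\qquad \langle f,g\rangle=\frac1{2i}(f\del g-g\del f),
\end{equation}
are entire in $\theta$, and they are real for $|\zeta|=1$, where the connection is real \cite{AM2,AMSV}. From \eqref{sj},
\begin{equation}\label{adj}
\log T_{j,j+1}=-(-1)^j\frac{2\pi i}N\Big(\frac\kappa\zeta-\bar\kappa\zeta\Big).
\end{equation}
We write $T=T_{-1,1}$. For odd $N$ this is the function $T_1$ of \cite{HISS}. It has period $i\pi N$, and is thus a holomorphic function of
\begin{equation}
\lambda=e^{-2\theta/N}\in\mathbb C\setminus\{0\}.
\end{equation}
The Y-functions are cross-ratios of the $T_{ij}$, and their values at $\theta=0$ and $i\pi/2$ give the cross-ratios of $x^+_j$ and $x^-_j$.

\subsection{Remainder function}

The remainder function is $R=A-A_{\rm div}-A_{\rm BDS}$, where $A$ is computed with a radial cutoff $r\gtrsim e^{-\Lambda}$. With $x_{ij}=x_i-x_j$, $\ell_{2j}=\log|x^-_{j-1,j}|$ and $\ell_{2j+1}=\log|x^+_{j,j+1}|$, the subtracted terms are \cite{AM2}
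\begin{align}
A_{\rm div}&=\frac18\sum_{n=1}^{2N}(2\Lambda+\ell_n+\ell_{n+1})^2,\\
A_{\rm BDS}&=-\frac14\sum_{i=1}^N\sum_{j\ne i,i-1}\log\Big|\frac{x^+_{ij}}{x^+_{i,j+1}}\Big|\,\log\Big|\frac{x^-_{i-1,j}}{x^-_{ij}}\Big| .
\end{align}
As in \cite{AM2,HISS}, the cutoff curve is taken to be a polygon in the $w$-plane. This fixes a constant that does not depend on the kinematics.

\section{Massive linear problem as a Schr\"odinger equation}

In this section $u$ is arbitrary and $|t|<1$. All estimates are uniform for $t$ in a compact subset of the disc and for bounded $u$.

\subsection{Quasiconformal coordinate}

Since $|t\nu|\le|t|<1$, the Beltrami equation
\begin{equation}\label{belt}
\db\chi=t\nu\,\del\chi
\end{equation}
has a unique quasiconformal solution $\chi:\mathbb C\to\mathbb C$ that fixes $0$ and $1$. It is holomorphic in $t$ and depends continuously on $\nu$. Because $\nu$ is smooth, $\chi$ is a diffeomorphism and $\del\chi\neq0$ \cite{AB}. At $t=0$ we have $\chi=z$.

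The second equation in \eqref{lin} says that $(\del\chi)^{1/2}y$ is annihilated by $\db-t\nu\del$. Hence $(\del\chi)^{1/2}y=\Psi(\chi)$ with $\Psi$ entire. The first equation then becomes $t\Psi''=P\Psi$, where
\begin{equation}\label{P}
P(\chi,t)\,(\del\chi)^2=p+t\tau+\frac t2\{\chi;z\},
\end{equation}
and the Schwarzian derivative is formed with $\del$. Two independent solutions $\Psi$ have no common zero, so $P=t\Psi''/\Psi$ is entire in $\chi$. Both $\chi$ and $P(\chi(z),t)$ are holomorphic in $t$ at fixed $z$. By the chain rule, $P$ is then holomorphic in $t$ at fixed $\chi$.

\subsection{Behavior at infinity}

In the coordinate $w$, equations \eqref{belt} and \eqref{P} read
\begin{equation}\label{inw}
\del_{\bar w}\chi=te^{-2\hat\alpha}\del_w\chi,\qquad
P\,(\del_w\chi)^2=1+t\big[(\del_w\hat\alpha)^2-\del_w^2\hat\alpha\big]+\frac t2\{\chi;w\}.
\end{equation}
To estimate the last term at a large value $w=w_*$, consider
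\begin{equation}
f(v)=\frac{\chi(w_*(1+v))-\chi(w_*)}{\chi(5w_*/4)-\chi(w_*)},\qquad |v|<\frac12 .
\end{equation}
These maps are uniformly quasiconformal, omit $\infty$, and satisfy $f(0)=0$ and $f(1/4)=1$. They therefore form a normal family whose limits are quasiconformal. By the exponential decay of $\hat\alpha$, their Beltrami coefficients are bounded in every $C^k$. Interior elliptic estimates then make the family precompact in $C^3$ near $v=0$. Every limit has a smooth Beltrami coefficient, and hence has $\del f(0)\ne0$. It follows that
\begin{equation}\label{est}
|d\log\del_w\chi|=O(|w|^{-1})\,|dw|,\qquad
P\,(\del_w\chi)^2=1+O(|w|^{-2}).
\end{equation}

The first estimate bounds $|\del_w\chi|^{-1}$ by a power of $|z|$. In turn $|z|$ is bounded by a power of $|\chi|$, since $\chi^{-1}$ is quasiconformal. The second estimate now shows that $P$ grows at most like a power of $\chi$, so that $P$ is a polynomial. Along a large circle $P(\del\chi)^2/p$ is close to $1$, and $\del\chi$ has winding number zero. The degree of $P$ is therefore $N-2$. After an affine redefinition of $\chi$, which is holomorphic in $t$ and trivial at $t=0$, we have
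\begin{equation}\label{PU}
P(\chi,t)=\chi^{N-2}+\sum_{k=2}^{N-2}U_k(t)\chi^{N-2-k},\qquad U_k(0)=u_k,
\end{equation}
with $U_k$ holomorphic for $|t|<1$.

Define $\Omega=\int\!\sqrt P\,d\chi=\Omega_0(\chi,t)+K(t)\log\chi$ as in \eqref{w}, with all branches chosen by continuity from $t=0$. By \eqref{inw} and \eqref{est}, the function $\Delta=\Omega(\chi(z),t)-w-t\bar w$ satisfies $|d\Delta|=O(|w|^{-2})|dw|$. Thus, in any bounded range of $\arg z$,
\begin{equation}\label{Om}
\Omega(\chi(z),t)=w+t\bar w+C(t)+O(|w|^{-1}),
\end{equation}
where $C$ is holomorphic and $C(0)=0$. Now let $z\to e^{2\pi i}z$. For odd $N$ this changes the sign of $\Delta$, and for even $N$ it shifts $\Delta$ by $2\pi i(K-\kappa+t\bar\kappa)$. Hence
\begin{equation}\label{CK}
C=0\quad(N\text{ odd}),\qquad K(t)=\kappa-t\bar\kappa .
\end{equation}

\subsection{T-functions as Stokes data}

In the variable $x=\lambda\chi$, the equation for $\Psi$ is
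\begin{equation}\label{ode}
\frac{d^2\Psi}{dx^2}=\Big(x^{N-2}+\sum_{k=2}^{N-2}a_kx^{N-2-k}\Big)\Psi .
\end{equation}
We assign weight $k$ to $a_k$. Let $W=W_0(x;a)+M(a)\log x$ be the integral \eqref{w} for this potential, so that $\kappa=M(u)$. Sibuya \cite{Sibuya} constructed solutions $y_j(x;a)$, entire in $x$ and $a$, with
\begin{equation}\label{yj}
y_j\sim i^jx^{-\frac{N-2}4}\exp\Big[-(-1)^j\Big(W-\frac{2\pi ij}NM\Big)\Big].
\end{equation}
This holds uniformly for bounded $a$ in closed subsectors of $|\arg x-2\pi j/N|<3\pi/N$. We denote their Wronskians in $x$ by $\cT_{ij}(a)=\langle y_i,y_j\rangle$, and set $\cT=\cT_{-1,1}$.

On the ray used in \eqref{sj} we have $t\bar w/w\to|t|$, and \eqref{Om} gives $\arg x\to2\pi j/N$. The solution $(\del x)^{1/2}s_j$ of \eqref{ode} decays along this curve, and is therefore proportional to $y_j$. By \eqref{est} its prefactor is asymptotic to that in \eqref{yj}. By \eqref{Om} and \eqref{CK} its exponent obeys $S_j=W-2\pi ijM/N-C/\zeta+o(1)$. Thus $(\del x)^{1/2}s_j=e^{(-1)^jC/\zeta}y_j$, and we arrive at our first result. For all $u$ and $|\lambda|>1$,
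\begin{equation}\label{main1}
\boxed{\;T_{ij}(\theta)=e^{[(-1)^i+(-1)^j]\,c}\;\cT_{ij}(a),\qquad
a_k=\lambda^kU_k(\lambda^{-N}),\quad c=\lambda^{N/2}C(\lambda^{-N}).\;}
\end{equation}
Apart from the term $u_k\lambda^k$, the series $a_k$ and $c$ contain only negative powers of $\lambda$. For odd $N$ we have $c=0$, and for even $N$,
\begin{equation}\label{Mcon}
M(a)=\kappa\lambda^{N/2}-\bar\kappa\lambda^{-N/2}.
\end{equation}

\section{Remainder function as a residue}

A dot will denote $\del/\del t$ at $t=0$. Differentiating \eqref{belt} and \eqref{P} gives
\begin{equation}\label{dots}
\db\dot\chi=\nu,\qquad \dot P+p'\dot\chi+2p\,\del\dot\chi=\tau .
\end{equation}
The first equation and \eqref{sinh} imply $e^{2\alpha}=\db(\del\alpha+p\dot\chi)$. The area is thus an integral along the cutoff curve,
\begin{equation}\label{stokes}
A=\frac2i\oint(\del\alpha+p\dot\chi)\,dz .
\end{equation}

To evaluate it, set $G=\sqrt p\,\dot\chi+\dot\Omega-\bar w-\dot C$. Cauchy's estimate in $t$, applied to \eqref{Om}, shows that $G\to0$ at infinity. By \eqref{dots}, $\db G$ is exponentially small and $\del G=\tau/(2\sqrt p)$. Since $\del\alpha=\frac{N-2}{4z}+O(|z|^{-2})$ and $\tau=\frac{N^2-4}{16z^2}+O(|z|^{-3})$, we get
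\begin{equation}
G=-\frac{N^2-4}{16N}\,z^{-N/2}\big(1+O(|z|^{-1})\big).
\end{equation}
We substitute $p\dot\chi\,dz=(G+\dot C-\dot\Omega_0+\bar w+\bar\kappa\log z)\,dw$ into \eqref{stokes}. The terms $\del\alpha$ and $G$ contribute $\pi(N-2)$ and $-\pi(N^2-4)/(4N)$. Up to terms that vanish as $\Lambda\to\infty$,
\begin{equation}
A=\frac{\pi(N-2)(3N-2)}{4N}+A_{\rm res}+A_{\rm cut},
\end{equation}
where
\begin{equation}\label{Ares}
A_{\rm res}=4\pi\,[z^{-1}]\Big\{\big(\dot C-\dot\Omega_0(z)\big)\sqrt{p(z)}\Big\},\qquad
A_{\rm cut}=\frac2i\oint(\bar w+\bar\kappa\log z)\,dw .
\end{equation}
Here $[z^{-1}]$ extracts the coefficient of $1/z$ at infinity. Thus $A_{\rm res}$ is linear in $\dot U_k$ and $\dot C$, with coefficients that are polynomials in $u$.

The term $A_{\rm cut}$ is evaluated in Appendix~A. To state the outcome, let $L^+_{ij}=\log|T_{ij}(0)|$ and $L^-_{ij}=\log|T_{ij}(i\pi/2)|$ for $i\not\equiv j$ modulo $N$, let $L^\pm_{ii}=0$, and define
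\begin{equation}\label{F}
\cF(L^+,L^-)=\sum_{i,j=1}^N(L^+_{ij}-L^+_{i,j+1})(L^-_{i-1,j}-L^-_{ij}).
\end{equation}
Then $A_{\rm cut}-A_{\rm div}-A_{\rm BDS}=\cF/4$, and we obtain for all $N$ and all $u$
\begin{equation}\label{main2}
\boxed{\;R=\frac{\pi(N-2)(3N-2)}{4N}+A_{\rm res}+\frac14\cF(L^+,L^-).\;}
\end{equation}
For odd $N$, the last term is $\Delta A_{\rm BDS}$ of \cite{AM2,HISS}, and the first two add up to $A_{\rm sinh}+A_{\rm periods}$. For even $N$, no separate monodromy term is needed.

\section{Expansion to all orders}

We now determine $U_k$ and $C$ for small $u$. From here on we write
\begin{equation}
h=\frac\pi N,\qquad \omega=e^{2ih},\qquad \sigma_k=\sin kh,\qquad \Theta_k=\cot h\,\tan kh .
\end{equation}

\subsection{Perturbation of the Schr\"odinger equation}

By \eqref{yj}, $y_j(x;a_k)=\omega^{j/2}y_0(\omega^{-j}x;\omega^{-jk}a_k)$. All the $\cT_{ij}$ are therefore determined by $y_0(0)$ and $y_0'(0)$. At $a=0$, the solution $y_0$ is
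\begin{equation}
\hat y=\sqrt{\frac{4x}{\pi N}}\,K_{1/N}\Big(\frac2Nx^{N/2}\Big),\qquad \hat y(0)\hat y'(0)=-\frac1{\sigma_1}.
\end{equation}
Put $y_0'/y_0=\hat y'/\hat y-\rho$. The Riccati equation and the normalization \eqref{yj} give
\begin{equation}\label{ric}
\begin{aligned}
\rho(x)&=\hat y(x)^{-2}\int_x^\infty\hat y(x')^2\Big(\sum_ka_kx'^{\,N-2-k}-\rho(x')^2\Big)dx',\\
\log\frac{y_0(0)}{\hat y(0)}&=\lim_{X\to\infty}\Big[\int_0^X\rho\,dx-W(X;a)+W(X;0)\Big].
\end{aligned}
\end{equation}
Iterating these equations expresses every Taylor coefficient of $\cT_{ij}$ through integrals of Bessel functions. At first order one needs only
\begin{equation}\label{Ik}
I_k=\int_0^\infty x^{N-2-k}\hat y^2dx
=\frac{\Gamma(1-\frac kN)^2\,\Gamma(1-\frac{k-1}N)\,\Gamma(1-\frac{k+1}N)}{\pi N^{2k/N}\,\Gamma(2-\frac{2k}N)} .
\end{equation}
The reflection formula of the Gamma function gives
\begin{equation}\label{II}
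I_kI_{N-k}=\frac{2\pi\cot kh}{N(N-2k)\,\sigma_{k+1}\sigma_{k-1}}\quad(2k\neq N),\qquad I_{N/2}=\frac h{\cos h}.
\end{equation}

It is convenient to write the value and the derivative of $e^{(-1)^jc}y_j$ at $x=0$ as $e^{\gamma_j+i\phi_j/2}\hat y(0)$ and $e^{\gamma_j-i\phi_j/2}\hat y'(0)$, with $\phi_j=2jh+\epsilon_j$. Then
\begin{equation}\label{Tsin}
T_{ij}=e^{\gamma_i+\gamma_j}\,\frac{\sin\frac12(\phi_j-\phi_i)}{\sigma_1}.
\end{equation}
To first order, \eqref{ric} determines $\epsilon_j$, and \eqref{adj} then determines $\gamma_j$ apart from its alternating part:
\begin{equation}\label{first}
\begin{aligned}
\epsilon_j&=\sum_{k=2}^{N-2}\xi_k\omega^{-jk},& \xi_k&=i\sigma_1I_ka_k,\\
\gamma_j&=\sum_{k=2}^{N-2}\tilde\gamma_k\omega^{-jk},\qquad& \tilde\gamma_k&=\tfrac i2\Theta_k\xi_k\quad(2k\ne N).
\end{aligned}
\end{equation}
For even $N$ we have $\tilde\gamma_{N/2}=c+r_0a_{N/2}$. The constant $r_0$ is real by \eqref{ric}, and its value will not be needed. Inserting \eqref{first} into \eqref{Tsin}, we find
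\begin{equation}\label{gk}
g_k:=\frac{\del\log\cT}{\del a_k}\Big|_{a=0}=\frac{\sigma_{k+1}\sigma_{k-1}\tan kh}{\cos h}\,I_k\neq0\qquad(2k\ne N).
\end{equation}

\subsection{Continuation to the unit circle}

The physical values of $\lambda$ lie on the boundary of the region where \eqref{main1} was derived. We show that for small $u$ the functions $a$ and $c$ continue across this boundary and remain small.

Let $\alpha_0$ be the solution at $u=0$. The difference $\delta=\alpha-\alpha_0$ vanishes at infinity. At a positive maximum or a negative minimum of $\delta$, equation \eqref{sinh} gives
\begin{equation}
|e^{2\delta}-1|\le\sup_z\,e^{-4\alpha_0}\big||p|^2-|z|^{2N-4}\big|=O(|u|).
\end{equation}
So $\alpha\to\alpha_0$ uniformly as $u\to0$. By elliptic regularity, $\alpha$ and $\chi$ converge locally together with their derivatives. Hence $U_k(t)$ is continuous at $u=0$, and so is $C(t)$ because \eqref{Om} is uniform. At $u=0$ the function $\alpha_0$ is radial. Uniqueness for \eqref{belt} and continuity in $t$ then give $\chi(\omega z)=\omega\chi(z)$, which forces $U_k=0$ and $C=0$.

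It follows that $a,c\to0$ and $T\to2\cos h$ uniformly on $|\lambda|=2$ as $u\to0$. Since $T$ is real on the unit circle, $T\to2\cos h$ on $|\lambda|=1/2$ as well. By the maximum principle the same is true on the annulus between the two circles.

Give $c$ the weight $N/2$, and let $\Phi_k(a,c)$ be the part of $\log\cT(a)-2c$ whose weight is $k$ modulo $N$. By \eqref{gk}, the map $(a,c)\mapsto(\Phi_2,\dots,\Phi_{N-2},M)$ is invertible near the origin. (For odd $N$ we omit $c$ and $M$.) On $|\lambda|=2$ its components are
\[
\Phi_k=\frac1N\sum_{j=1}^N\omega^{-jk}\log T(\omega^j\lambda)
\]
and the right-hand side of \eqref{Mcon}. These functions are holomorphic and small on the whole annulus. Applying the inverse map, we obtain the continuation of $a$ and $c$ to $\frac12\le|\lambda|\le2$, and it tends to zero uniformly as $u\to0$.

\subsection{Recursion and convergence}

We combine the unknown functions into one Laurent series,
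\begin{equation}
B(\lambda)=\sum_{2k\ne N}g_ka_k-2c=B_++B_-,\qquad B_+=\sum_{2k\neq N}g_ku_k\lambda^k .
\end{equation}
By \eqref{main1}, $B_-$ contains only the powers $\lambda^{-n}$ with $n>0$ and $n\not\equiv0,\pm1$ modulo $N$. Let $\Pi$ be the projection on these powers. One recovers $c$ and the $a_k$ with $2k\ne N$ by sorting the exponents of $B$ modulo $N$. For even $N$, the remaining function $a_{N/2}$ follows from \eqref{Mcon}, because $M-\frac12a_{N/2}$ is a polynomial in the lower $a_k$ without linear terms.

Now write
\begin{equation}
\log T=\log(2\cos h)+B+\cN,\qquad \cN=\log\frac{\cT(a)}{\cT(0)}-\sum_{2k\ne N}g_ka_k .
\end{equation}
The reality of $\log T$ on $|\lambda|=1$ gives
\begin{equation}\label{rec}
\boxed{\;B_-=\overline{B_+}+\Pi\big(\overline{\cN}-\cN\big).\;}
\end{equation}

We regard \eqref{rec} as an equation in the Banach algebra of absolutely convergent Fourier series. Its right-hand side is real-analytic in $(u,B_-)$. At the origin it vanishes, and so does its derivative with respect to $B_-$. By the analytic implicit function theorem, \eqref{rec} has a unique small solution, which is a convergent power series in $u$ and $\bar u$. Each iteration of \eqref{rec} fixes one further order. The functions obtained from the minimal surface are small in this algebra, by the previous subsection and Cauchy's estimates. They therefore coincide with this solution.

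We conclude that $\dot U_k$, $\dot C$, $L^\pm_{ij}$ and the remainder function \eqref{main2} are convergent power series in $u$ and $\bar u$. Each coefficient is obtained by finitely many algebraic operations from the integrals \eqref{ric}. Since $u_k$ enters \eqref{rec} only through $u_k\lambda^k$, this also proves that the Y-functions have a double expansion of the kind proposed in \cite{DT2} and assumed in \cite{HISS}. For $N=5$ and $u_2=0$, equations \eqref{rec} and \eqref{Ares} reduce to the reflection relation and the energy formula of \cite{Tateo}.

\section{Quadratic term for general $N$}

\subsection{Dependence on the kinematics}

Let us introduce the rescaled moduli
\begin{equation}\label{bk}
b_k=\sigma_1I_k\,u_k .
\end{equation}
Since $g_{N-k}/g_k=-I_{N-k}/I_k$, the first order of \eqref{rec} and \eqref{Mcon} is
\begin{equation}\label{sol1}
\dot U_{N-k}=-\frac{I_k}{I_{N-k}}\bar u_k,\qquad \dot C=2r_0\bar u_{N/2},\qquad
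\xi_k=i\big(b_k\lambda^k-\bar b_{N-k}\lambda^{k-N}\big).
\end{equation}
Expanding \eqref{Ares} with $\del\dot\Omega=\dot P/(2\sqrt p)$ and using \eqref{II}, we find to second order
\begin{align}
A_{\rm res}&=\frac{4\pi}N\sum_{2k\ne N}\frac{k\,u_k\dot U_{N-k}}{N-2k}
+2\pi u_{N/2}\Big(\dot C-\frac{\dot U_{N/2}}N\Big)\label{res1}\\
&=-\sum_{2k\ne N}\frac{2k\,\sigma_{k+1}\sigma_{k-1}\tan kh}{\sigma_1^2}|b_k|^2
+\frac{2N}\pi\cot^2\!h\,|b_{N/2}|^2+4\pi r_0|u_{N/2}|^2 .\label{res2}
\end{align}
Terms with the index $N/2$ are absent for odd $N$. The expansion of $\cF$ is carried out in Appendix~B, and it cancels the term containing $r_0$. The sum is
\begin{equation}\label{main3}
\boxed{\;R=R^{(0)}+\sum_{k=2}^{N-2}H_k\,|b_k|^2+O(|u|^3).\;}
\end{equation}
Here
\begin{align}
R^{(0)}&=\frac{\pi(N-2)(3N-2)}{4N}-\frac N4\sum_{r=1}^{N-2}\log^2\frac{\sigma_{r+1}}{\sigma_r},\\
H_k&=N\cos kh\,(\Theta_k-k)(\Theta_k+N-k)-\frac{2k\,\sigma_{k+1}\sigma_{k-1}\tan kh}{\sigma_1^2}-\frac N2E_k,\label{Hk}\\
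H_{N/2}&=\frac{2N}\pi\cot^2h-\frac N2E_{N/2},\label{Hmid}\\
E_k&=\sum_{r=2}^{N-2}\Big(\frac{\sigma_k^2}{\sigma_1^2}-\frac{\sigma_{rk}^2}{\sigma_r^2}\Big)\log\frac{\sigma_r^2}{\sigma_{r+1}\sigma_{r-1}},\label{Ek}
\end{align}
where \eqref{Hk} applies for $2k\neq N$.

The result can be stated directly in terms of the polygon. Up to conformal transformations, write $x_j^\pm=\tan(jh+\epsilon_j^\pm/2)$, and let $\xi_k^\pm=\frac1N\sum_j\epsilon_j^\pm\omega^{jk}$. Evaluating \eqref{sol1} at $\lambda=1$ and $\lambda=e^{-ih}$ gives, to first order,
\begin{equation}\label{xipm}
\xi_k^+=i(b_k-\bar b_{N-k}),\qquad \xi_k^-=ie^{-ikh}(b_k+\bar b_{N-k}).
\end{equation}
This linear map is invertible. Hence $R$ is also a convergent power series in the deviations of the cross-ratios from their regular values, and
\begin{equation}
R=R^{(0)}+\frac14\sum_{k=2}^{N-2}H_k\,\big|\xi_k^++e^{ikh}\xi_k^-\big|^2+O(\epsilon^3).
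\end{equation}

\subsection{Dependence on the masses}

The TBA masses are periods of $\sqrt p\,dz$ \cite{AMSV}. If $p$ has real zeros $z_1\le\dots\le z_{N-2}$, with $\sum_i z_i=0$, then
\begin{equation}\label{mass}
|m_s|=4\int_{z_s}^{z_{s+1}}|p|^{1/2}dz,\qquad u_2=-\frac12\sum_iz_i^2,\qquad u_3=-\frac13\sum_iz_i^3 .
\end{equation}
Complex masses are reached by continuing the periods in the $z_i$. When all masses scale as $l$, one has $u_k\propto l^{2k/N}$.

The cyclic symmetry of the polygon acts as $u_k\to e^{ikh}u_k$. For $N\ge5$ it excludes the cubic terms of orders $l^{12/N}$ and $l^{14/N}$, whose charges are $\pm2$, $\pm6$ or odd. Therefore
\begin{equation}\label{lexp}
R=R^{(0)}+\frac{H_2\sigma_1^2I_2^2}4\Big|\sum_iz_i^2\Big|^2+\frac{H_3\sigma_1^2I_3^2}9\Big|\sum_iz_i^3\Big|^2+O(l^{16/N}).
\end{equation}
The two corrections are of orders $l^{8/N}$ and $l^{12/N}$. Equations \eqref{mass} and \eqref{lexp} give their dependence on all $N-3$ masses in parametric form. In particular, the leading coefficient of $e^{-4\theta/N}$ in $T$, which was left undetermined for general masses in \cite{HIS}, equals $2g_2u_2\cos h$.

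For a single mass $|m_s|=l$, the zeros form two clusters of $s$ and $n-s$ coincident points, where $n=N-2$. If $d$ is their distance, then
\begin{equation}
l=4d^{N/2}\,\mathrm B\Big(1+\frac s2,\frac{N-s}2\Big),\quad
|u_2|=\frac{s(n-s)}{2n}d^2,\quad |u_3|=\frac{s(n-s)|n-2s|}{3n^2}d^3,
\end{equation}
where $\mathrm B$ is the Euler beta function.

\section{Octagon, decagon and dodecagon}

\subsection{Octagon}

The octagon tests the ingredients that are special to even $N$. In the notation of \cite{HISS}, $|u_2|=l/2\pi$ and $\re u_2^4=|u_2|^4\cos4\phi$. We have $|b_2|^2=l^2/64$ and $H_2=8/\pi-4\log2$. The quadratic term is thus $(\frac1{8\pi}-\frac{\log2}{16})l^2$, in agreement with \cite{HISS}.

At the next order we can test the term containing the zeta value $\zeta_3=\sum_n n^{-3}$. Equation \eqref{Mcon} gives $a_2=u_2/\zeta-\bar u_2\zeta$. For the harmonic oscillator, $\cT$ equals $1/\Gamma(\frac{1-a_2}2)$ times the exponential of a linear function. Hence $\log\cT$ contains $\beta a_2^3$ with $\beta=-7\zeta_3/24$, and \eqref{rec} adds $3\beta u_2\bar u_2^2$ to $\dot C$. The resulting terms in $A_{\rm res}$ and $\cF/4$ are $6\pi\beta|u_2|^4$ and $2\pi\beta(\re u_2^4-3|u_2|^4)$. Their sum is $-\frac{7\zeta_3}{192\pi^3}l^4\cos4\phi$, again as in \cite{HISS}.

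\subsection{Decagon}

For $N=5$, put $Q=4\cos\frac\pi5\tan\frac{2\pi}5$. Then \eqref{Hk} gives
\begin{equation}
\begin{aligned}
H_2&=25-2Q-5\sqrt5\log\big(2\cos\tfrac\pi5\big)\approx-0.2993,\\
H_3&=-25+3Q-5\sqrt5\log\big(2\cos\tfrac\pi5\big)\approx-0.5013 .
\end{aligned}
\end{equation}
The first value is equivalent to the main formula of \cite{HISS}, whose amplitude is $|Y^{(2)}|\,l^{4/5}=4\tan\frac{2\pi}5\sin\frac{2\pi}5\,|b_2|$. From \eqref{mass} we get $|Y^{(2)}|\approx1.1936$ for a single mass and $2.2402$ for equal masses. Both agree with the expressions of \cite{HISS}.

For general masses, let $d_s=z_{s+1}-z_s$. Then \eqref{mass} becomes
\begin{equation}
|m_s|=\frac\pi2d_s^2\sqrt{d_1+d_2}\;{}_2F_1\Big(-\frac12,\frac32;3;\frac{d_s}{d_1+d_2}\Big),\qquad
u_2=-\frac{d_1^2+d_1d_2+d_2^2}3 .
\end{equation}
This is the mass-coupling relation of \cite{BBIST}. Their couplings are given by $(d_1,d_2)\propto(2\lambda_1,\sqrt3\lambda_2-\lambda_1)$, so that $u_2\propto\lambda_1^2+\lambda_2^2$.

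Let us go one step further in the recursion. Write $\cT=\sum t_{ij}a_2^ia_3^j$, where the $t_{ij}$ are real. Through third order, the parts of weights $2$ and $3$ modulo $5$ are $t_{10}a_2+t_{21}a_2^2a_3$ and $t_{01}a_3+t_{12}a_2a_3^2$. They are complex conjugates of each other on the unit circle. In terms of $\mathsf b_k(\lambda)=\sigma_1I_ka_k(\lambda)$, this means
\begin{equation}
\mathsf b_3=-\bar{\mathsf b}_2\big(1+\eta|\mathsf b_2|^2\big)+O(|u|^4),\qquad
\eta=\frac1{\sigma_1^2I_2I_3}\Big(\frac{t_{12}}{t_{01}}-\frac{t_{21}}{t_{10}}\Big).
\end{equation}
We insert $\mathsf b_2\simeq b_2\lambda^2-\bar b_3\lambda^{-3}$ into the cubic term and compare the coefficients of $\lambda^{-2}$ and $\lambda^3$. Through third order,
\begin{equation}
\begin{aligned}
\sigma_1I_3\dot U_3&=-\bar b_2\big[1+\eta(|b_2|^2+2|b_3|^2)\big],\\
\sigma_1I_2\dot U_2&=-\bar b_3\big[1-\eta(2|b_2|^2+|b_3|^2)\big].
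\end{aligned}
\end{equation}
For $N=5$ the expression \eqref{res1} is exact, since no other monomial has weight five. Hence
\begin{equation}\label{deca}
A_{\rm res}=-Q\Big[2|b_2|^2-3|b_3|^2+\eta\big(2|b_2|^4+10|b_2b_3|^2+3|b_3|^4\big)\Big]+O(|u|^5).
\end{equation}

In the notation of \cite{HISS}, $A_{\rm res}=A_{\rm free}+A_{\rm periods}-\pi/5=\sum_{k\ge2}f^{(k)}l^{4k/5}$. This quantity is invariant under $u_k\to e^{ik\varphi}u_k$ for all real $\varphi$, so the terms omitted in \eqref{deca} are $O(l^{24/5})$. We have thus obtained $f^{(3)}$, $f^{(4)}$ and $f^{(5)}$ for arbitrary complex masses. They obey a relation that is independent of the masses and of $\eta$:
\begin{equation}
3f^{(2)}f^{(5)}+10f^{(3)}f^{(4)}=0 .
\end{equation}

The constant $\eta$ is determined by \eqref{ric}, but it can also be read off on the line $u_2=0$. There $A_{\rm res}=\frac\pi2\sum_nc_nr^{12n/5}$, where $c_n$ are the ultraviolet coefficients of the Lee--Yang effective central charge at scale $r$ \cite{Tateo}. Thus $\eta=-6Qc_2/(\pi c_1^2)$, and the values in \cite{Zam,KM} give $\eta\approx1.075$.

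\subsection{Dodecagon}

For $N=6$ the three coefficients are
\begin{equation}
\begin{aligned}
H_2&=21-8\sqrt3-3\log12\approx-0.3111,\\
H_3&=\frac{36}\pi-3\log\frac{243}4\approx-0.8611,\\
H_4&=-21+16\sqrt3-3\log12\approx-0.7419 .
\end{aligned}
\end{equation}
For $N=4,5,6$ all the $H_k$ are negative. In these cases the regular polygon is a strict local maximum of $R$ within the $AdS_3$ kinematics.

\subsection{Comparison with two loops}

Consider the rescaled ten-point function $\bar R=(R-R^{(0)})/(R^{(0)}-3R_6)$ of \cite{BHKT}, where $R_6=7\pi/12$ at strong coupling. Set $Y_k=4\tan\frac{2\pi}5\sin\frac{2\pi}5\,|b_k|$. The two-loop function of \cite{HK} was expanded in Appendix~D of \cite{HISS} in terms of coefficients called $b_{20}$, $b_{22}$ and $b_{30}$ there, the last two of which were not determined. By section~5, $|b_{20}|\,l^{4/5}=Y_2$ and $|b_{30}|\,l^{6/5}=Y_3$. Also $b_{22}=0$, since no monomial in $u,\bar u$ of order $l^{8/5}$ has charge two. We obtain
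\begin{equation}
\begin{aligned}
\bar R^{\rm strong}&\approx-0.0442\,Y_2^2-0.0740\,Y_3^2+O(l^{16/5}),\\
\bar R^{\text{2-loop}}&\approx-0.0449\,Y_2^2-0.0733\,Y_3^2+O(l^{16/5}).
\end{aligned}
\end{equation}
The closeness found in \cite{HISS} for the first coefficient therefore holds in all four kinematic directions. The difference of the two functions takes both signs near the regular decagon.

\section{Conclusions and discussion}

We have shown that the Stokes data of a null polygonal minimal surface in $AdS_3$ are those of a polynomial Schr\"odinger equation, whose coefficients are holomorphic in the unit disc of the spectral parameter. This statement and the residue formula for the remainder function hold for all values of the moduli. Near the regular polygon they lead to a convergent expansion for any number of gluons. Its quadratic term is given in closed form, with the full dependence on the masses. The derivation uses neither boundary reflection factors nor an ansatz for the mass-coupling relation.

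Several questions remain. We have not estimated the radius of convergence, and the coefficients beyond second order are given by iterated integrals rather than in closed form. The series representation of \cite{Tateo} may help to evaluate them. We have also not proved that $H_k<0$ for every $N$. Finally, the linear problems for $AdS_4$ and $AdS_5$ have rank four. A change of coordinate is then not enough to reach an ordinary differential equation, and a higher-rank substitute for \eqref{belt} would be needed.

\appendix

\section{The cutoff term}

We follow the computation of \cite{AM2}, adapting it to the normalization \eqref{sj}. Attach the label $n=2j$ to $x_j^+$ and $n=2j+1$ to $x_j^-$, and set
\begin{equation}
X_n=2\re(i^{-n}w),\qquad k_n=2h\re(i^{1-n}\kappa),\qquad e_n=k_n+k_{n+1}.
\end{equation}
All three change sign under $n\to n+2$. The exponent $(-1)^jS_j$ of the $n$-th small solution is $X_n-nk_n$. By \eqref{adj}, the Wronskian of the small solutions $n$ and $n+2$ is $e^{-2k_n}$.

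The coordinate $1/r$ is bilinear in one solution at $\zeta=1$ and one at $\zeta=i$. Let $e^{\beta_n}$ be the modulus of the Wronskian of the relevant solution with the $n$-th small solution. Then \cite{AM2}
\begin{equation}\label{xL}
\log|x^+_{ij}|=L^+_{ij}-\beta_{2i}-\beta_{2j},\qquad
\log|x^-_{ij}|=L^-_{ij}-\beta_{2i+1}-\beta_{2j+1}.
\end{equation}
Between the directions $n$ and $n+1$, the function $-\log r$ is asymptotic to $\sum_{n'=n,n+1}(\beta_{n'}+X_{n'}-n'k_{n'})$, up to a constant that is absorbed in $\Lambda$. The $n$-th side of the cutoff polygon is therefore
\begin{equation}
X_n+X_{n+1}=D_n:=q_n+k_{n+1}+ne_n,\qquad q_n=\Lambda-\beta_n-\beta_{n+1}.
\end{equation}
Its length in the $(X_0,X_1)$-plane is $d_n/\sqrt2$, where
\begin{equation}
d_n=D_{n-1}+D_{n+1}=q_{n-1}+q_{n+1}+2e_{n+1}=2\Lambda+\ell_n+\ell_{n+1}.
\end{equation}

We start the contour at the vertex $w_*$ with $X_0\pm X_1=D_0,\,D_{-1}$. It ends at a point with the same $|w|$ for odd $N$, and at $w_*+2\pi i\kappa$ for even $N$. In the latter case $\int\log z\,dw=2\pi i(w_*+\pi i\kappa)$. In both cases \eqref{Ares} gives
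\begin{equation}
\begin{aligned}
A_{\rm cut}&=2\im\int\bar w\,dw+4\pi\re(\bar\kappa w_*)\\
&=\frac14\sum_{n=0}^{2N-1}D_nd_n+\frac N2(D_0e_1+D_{-1}e_0).
\end{aligned}
\end{equation}
The sum is the total area of the triangles spanned by the origin and the sides. Summation by parts yields
\begin{equation}
\sum_{n=0}^{2N-1}ne_nd_n=2\sum_nq_ne_{n+1}-2N(q_0e_1+q_{-1}e_0+e_0e_1).
\end{equation}
We then find
\begin{equation}
\begin{aligned}
A_{\rm cut}&=\frac12\sum_nq_nq_{n+1}+\sum_nq_ne_{n+1}+N(k_0^2+k_1^2),\\
A_{\rm div}&=\frac18\sum_nd_n^2=\frac18\sum_n(q_{n-1}+q_{n+1})^2+N(k_0^2+k_1^2).
\end{aligned}
\end{equation}
The cutoff drops out of the difference,
\begin{equation}\label{diff}
\begin{aligned}
A_{\rm cut}-A_{\rm div}&=\frac14\sum_n\beta_n(\beta_{n+1}-\beta_{n+3}-8k_{n+1})\\
&=\frac14\sum_n(\beta_{n+2}-\beta_n+2k_n)(\beta_{n+1}-\beta_{n-1}+2k_{n+1}).
\end{aligned}
\end{equation}

The form $\cF$ is unchanged when $f_i+f_j$ is added to either argument, because the extra terms telescope. We may thus replace $L^\pm_{ij}$ by the right-hand sides of \eqref{xL}, including the diagonal entries. The terms of \eqref{F} with $j\ne i,i-1$ then give $-4A_{\rm BDS}$. The terms with $j=i$ and $j=i-1$ are the summands $n=2i$ and $n=2i-1$ in the last line of \eqref{diff}. This proves $\cF/4=A_{\rm cut}-A_{\rm div}-A_{\rm BDS}$.

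\section{Expansion of $\cF$}

Write $L^\pm=L^0+\delta L^\pm$, where $L^0_{i,i+r}=\log(\sigma_r/\sigma_1)$ for $0<r<N$. The term $\cF(L^0,L^0)/4$ is the sum appearing in $R^{(0)}$.

\subsection{Terms linear in $\delta L$}

By \eqref{adj}, $\sum_iL^\pm_{i,i+1}=0$. Summation by parts therefore gives
\begin{equation}
\cF(\delta L^+,L^0)=\sum_{r=2}^{N-2}\log\frac{\sigma_{r+1}\sigma_{r-1}}{\sigma_r^2}\;\sum_i\big(\delta L^+_{i,i+r}-\delta L^+_{i,i+1}\big).
\end{equation}
When \eqref{Tsin} is inserted, the $\gamma_j$ and the terms linear in $\epsilon_j$ cancel in the sum over $i$. To second order, this sum equals $\frac N2\sum_k|\xi_k^+|^2(\sigma_k^2/\sigma_1^2-\sigma_{rk}^2/\sigma_r^2)$. The term $\cF(L^0,\delta L^-)$ is given by the same expression with $\xi^-$. Using \eqref{xipm} and $E_{N-k}=E_k$, we obtain
\begin{equation}\label{B1}
\frac14\big[\cF(\delta L^+,L^0)+\cF(L^0,\delta L^-)\big]=-\frac N2\sum_kE_k|b_k|^2 .
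\end{equation}

\subsection{The bilinear term}

Here the first order of $\delta L$ is sufficient. After subtracting $\gamma_i+\gamma_j$, its entries are $\frac12(\epsilon_j-\epsilon_i)\cot(j-i)h$ off the diagonal and $-2\gamma_i$ on it. We use $\cot rh=i\sum_{n=1}^{N-1}(1-2n/N)\omega^{-nr}$. The coefficient of $\omega^{-ni-(k-n)j}$, with $0\le n<N$, is then
\begin{equation}
J_{k,n}=-i\xi_k\Big(\vartheta_k(n)-\frac kN\Big)-\frac2N\tilde\gamma_k ,
\end{equation}
where $\vartheta_k(n)$ equals $1$ for $0<n<k$, $\frac12$ for $n=0,k$, and $0$ for $n>k$. In these variables
\begin{equation}\label{B2}
\cF(\delta L^+,\delta L^-)=4N^2\sum_ke^{-ikh}\sum_{n=0}^{N-1}\sigma_n\sigma_{k-n}\,J^+_{k,n}\overline{J^-_{k,n}} .
\end{equation}
The sums that occur are
\begin{equation}
\sum_{n=0}^{N-1}\sigma_n\sigma_{k-n}=-\frac N2\cos kh,\qquad
\sum_{n=0}^{k}\sigma_n\sigma_{k-n}=\frac12(\sigma_k\cot h-k\cos kh).
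\end{equation}

For $2k\ne N$, \eqref{first} gives $J_{k,n}=-i\xi_k(\vartheta_k(n)+\delta_k)$ with $\delta_k=(\Theta_k-k)/N$. The inner sum in \eqref{B2} is then $\frac N2\cos kh\,\delta_k(1+\delta_k)\,\xi_k^+\bar\xi_k^-$. Its coefficient is odd under $k\to N-k$, while by \eqref{xipm}
\[
e^{-ikh}\xi_k^+\bar\xi_k^-=|b_k|^2-|b_{N-k}|^2+2i\im(b_kb_{N-k}).
\]
These modes thus contribute to $\cF/4$ the amount
\begin{equation}\label{B3}
N\sum_{2k\ne N}\cos kh\,(\Theta_k-k)(\Theta_k+N-k)\,|b_k|^2 .
\end{equation}

For $2k=N$ we drop the index $k$. The contribution to $\cF/4$ is $N\cot h\,(\xi^+\tilde\gamma^--\xi^-\tilde\gamma^+)$. By \eqref{sol1},
\[
(\xi^+,\xi^-)=2h\tan h\,(-\im u,\re u),\qquad (\tilde\gamma^+,\tilde\gamma^-)=2r_0(\re u,\im u),
\]
so it equals $-4\pi r_0|u_{N/2}|^2$. Adding this to \eqref{res2}, \eqref{B1} and \eqref{B3} gives \eqref{main3}.

\end{document}
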